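\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{thmcycle}{Theorem~\ref{cycle}}
\newtheorem*{corchain}{Corollary~\ref{chain}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}

\title{Non-compact arithmetic Coxeter polytopes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isometry, all non-compact arithmetic hyperbolic Coxeter polytopes of dimension at least $20$, with no maximality assumption on their reflection groups. We also find all finite index reflection subgroups of the groups of Vinberg and Kaplinskaya in dimensions $16$ to $19$. Both results rest on a Coxeter diagram whose reflections belong to every finite index reflection subgroup of any Coxeter group containing it.
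\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite volume polytope in the hyperbolic space $\HH^n$ is a \emph{Coxeter polytope} if it is a fundamental chamber of a discrete reflection group, and it is \emph{arithmetic} if this group is arithmetic. The classification of arithmetic Coxeter polytopes is a long-standing problem which goes back to Vinberg~\cite{V67}, see the survey~\cite{Bel}. It has two parts: to find the maximal arithmetic reflection groups, and to find their finite index reflection subgroups.

Much is known about the first part. There are finitely many maximal groups up to conjugacy~\cite{ABSW,N}. Vinberg~\cite{V72} and Vinberg and Kaplinskaya~\cite{VK} obtained a non-compact polytope $P_n\subset\HH^n$ from the form $-x_0^2+x_1^2+\dots+x_n^2$ for every $n\le19$, and Borcherds~\cite{B87} found a polytope $P_{21}\subset\HH^{21}$. By a theorem of Esselmann~\cite{E}, the group of $P_{21}$ is the only maximal non-cocompact arithmetic reflection group in dimensions $n\ge20$.

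Less is known about the second part. Its Euclidean analogue is solved~\cite{FT,DL}, and so is the case where the fundamental polytopes of both groups are hyperbolic simplices~\cite{F}. Felikson, Fintzen and Tumarkin~\cite{FFT} determined which odd-angled Coxeter groups have a proper finite index reflection subgroup. Allcock~\cite{A} constructed many subgroups in dimensions $n\le19$ by doubling polytopes along facets. As far as we know, no list of finite index reflection subgroups has been proved complete for any of the groups of dimension $16$ or more mentioned above.

In this paper, we solve the classification problem for non-compact arithmetic polytopes in all dimensions $n\ge20$. The answer involves the \emph{hyperoval group} $G$, which is generated by the reflections in $168$ of the $210$ facets of $P_{21}$. Its generating set $T$ is indexed by the hyperovals of the projective plane over $\F_4$. The order $m_{st}$ of $st$ is $3$ if the two hyperovals have three common points, and is infinite for all other pairs $s\ne t$. Let $G^+\subset G$ be the subgroup of elements of even length. A finite nonempty set $X\subset G^+$ is \emph{admissible} if it is connected by steps $x\mapsto xst$ with $s,t\in T$, and meets no coset $g\langle st\rangle$ with $m_{st}=3$ in exactly two elements. We put
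$$P(X)=\bigcup_{w\in X\cup XT}wP_{21}.$$
The symmetry group $\Theta$ of $P_{21}$ acts on $G$ by permuting $T$, so $G^+\rtimes\Theta$ acts on the admissible sets.

\begin{thmmain}
The non-compact arithmetic Coxeter polytopes of dimension at least $20$ are, up to isometry, precisely $P_{21}$ and the polytopes $P(X)$ with $X$ admissible. Two polytopes $P(X)$ and $P(X')$ are isometric if and only if $X$ and $X'$ lie in one orbit of $G^+\rtimes\Theta$.
\end{thmmain}

The substance of the theorem is that there are no other polytopes. Our strategy comes from~\cite{FFT}. One restricts a fundamental domain to a special subgroup (the \emph{Subdiagram Lemma}), and then rules out finite domains in this subgroup by examining an extremal chamber. In~\cite{FFT} the extremal chamber is a longest element, and the special subgroups have exponents $m_{st}\ge5$. Here we need a diagram with exponents $2$ and $3$ only, and we replace the length by the height of a cusp. Let $\CC_N$ be the simply-laced Coxeter diagram consisting of a cycle of length $N$ and one more node, joined to exactly one node of the cycle.

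\begin{thmcycle}
For $N\ge16$, the Coxeter group with diagram $\CC_N$ has no proper finite index reflection subgroup.
\end{thmcycle}

The diagram $\CC_{16}$ occurs in the diagram of $P_{21}$, and also in those of $P_{16},\dots,P_{19}$. This gives all finite index reflection subgroups for these four polytopes as well (Theorem~\ref{reduction} and Corollary~\ref{trees}). The answer is especially short in two cases.

\begin{corchain}
Let $n=16$ or $17$, and let $k\ge1$. Up to isometry, exactly one polytope is a fundamental chamber of an index $k$ reflection subgroup of the group of $P_n$.
\end{corchain}

Allcock~\cite[Theorem~1.2]{A} proved that the number of Coxeter polytopes in $\HH^n$ grows at least exponentially with the volume for $n\le19$, except possibly for $n=16,17$. In these two dimensions his examples come from $P_{16}$ and $P_{17}$, and he expected the exceptions to be removable. By Corollary~\ref{chain}, no construction of subgroups in these two groups can remove them: the growth there is linear.

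\medskip

Here is the plan of the paper. Section~\ref{prelim} contains the background on reflection subgroups and describes the five polytopes. In Section~\ref{restr}, we give the form of the Subdiagram Lemma that we need. Section~\ref{oval} deals with the hyperoval group, and Section~\ref{absence} with the diagrams $\CC_N$. In Section~\ref{class}, we put these results together.

We note that compact polytopes are not treated here. In dimensions $16$ to $19$ there are other arithmetic groups, so we do not claim a full classification there, nor a bound on the number of all Coxeter polytopes.

\section{Preliminaries}
\label{prelim}

Our reference for the general theory of Coxeter groups is~\cite{D}.

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. The \emph{special subgroup} generated by $K\subset S$ is denoted by $W_K$. A \emph{reflection} is a conjugate of an element of $S$, and a \emph{reflection subgroup} is a subgroup generated by reflections, possibly $W$ itself.

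The Cayley graph has vertex set $W$ and one edge $\{w,ws\}$ \emph{of type $s$} for each coset $w\langle s\rangle$. The edges $\{w,ws\}$ with $wsw^{-1}=r$ form the \emph{wall} of the reflection $r$. Removing them leaves two connected \emph{halfspaces}, which are interchanged by $r$. If $s\ne t$ and $m_{st}<\infty$, every coset $w\langle s,t\rangle$ is a cycle of length $2m_{st}$. Filling in these cycles gives a simply connected complex, the $2$-skeleton of the Davis complex.

We view a subset $I\subset W$ as a full subgraph of the Cayley graph. Its \emph{$K$-components} are its connected components with respect to the edges whose types lie in $K$.

\subsection{Domains}
Let $V\subset W$ be a reflection subgroup. Remove the walls of all reflections of $V$ from the Cayley graph, and call the vertex sets of the remaining components \emph{$V$-domains}. A $V$-domain $I$ contains exactly one element of every coset $Vw$, see~\cite{De,Dy}. Hence $|I|=[W:V]$, and for $w\in I$, $s\in S$ we have
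\begin{equation}
\label{step}
ws\in I\quad\Longleftrightarrow\quad wsw^{-1}\notin V.
\end{equation}
The translate $gI$ is a $gVg^{-1}$-domain. A \emph{domain} of $W$ is a $V$-domain for some $V$. In the language of~\cite{FFT}, domains are the sets of chambers of Coxeter polytopes in the Davis complex.

The next lemma is a combinatorial form of the usual condition on dihedral angles.

\begin{lemma}
\label{local}
A nonempty connected set $I\subset W$ is a domain if and only if, for all distinct $s,t\in S$ with $m_{st}<\infty$, the size of every $\{s,t\}$-component of $I$ either equals $2m_{st}$ or divides $m_{st}$.
\end{lemma}

\begin{proof}
Let $I$ be a $V$-domain, and suppose that $V$ contains exactly $d$ reflections of the dihedral group $w\langle s,t\rangle w^{-1}$. If $d=0$, the cycle $w\langle s,t\rangle$ is not cut. Otherwise $d$ divides $m_{st}$, and the walls of these reflections cut the cycle into $2d$ paths with $m_{st}/d$ vertices each. In view of~\eqref{step}, the condition is necessary.

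For the converse we may assume $1\in I$. For $x\in I$ and $s\in S$, put $x*s=xs$ if $xs\in I$, and $x*s=x$ otherwise. If an $\{s,t\}$-component is a path with $d$ vertices, then $st$ acts on it as a $d$-cycle. So all Coxeter relations hold, and we obtain a right action of $W$ on $I$. Since $I$ is connected, $1*x=x$ for all $x\in I$.

Let $V$ be generated by the reflections $xsx^{-1}$ with $x\in I$ and $xs\notin I$. Each of them fixes $1\in I$, so $V$ fixes $1$. If $x,xs\in I$, then $xsx^{-1}$ does not fix $1$, and so does not lie in $V$. Therefore $I$ is a $V$-domain.
\end{proof}

\subsection{Arithmetic polytopes}
Let $W$ be generated by the reflections in the facets of a Coxeter polytope $P\subset\HH^n$. The fundamental chambers of a reflection subgroup $V$ are the unions $\bigcup_{w\in I}wP$, where $I$ runs over the $V$-domains.

An integral lattice of signature $(n,1)$ is \emph{reflective} if its reflections generate a group of finite covolume in $\HH^n$. The non-cocompact arithmetic reflection groups are, up to conjugacy, the finite index reflection subgroups of the reflection groups of isotropic reflective lattices~\cite{V67}. The following result is used only in the first paragraph of the proof of Theorem~\ref{main}.

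\begin{theorem}[Esselmann~\cite{E}, see also~\cite{B98}]
\label{ess}
Suppose that a lattice of signature $(n,1)$ with $n\ge20$ is reflective. Then $n=21$, and its reflection group is conjugate in the isometry group of $\HH^{21}$ to a subgroup of the group of $P_{21}$.
\end{theorem}

We denote the reflection group of $P_n$ by $W_n$. For $n\in\{16,17,18,19,21\}$, its generating set splits as $S=S_0\sqcup T$, where
\begin{equation}
\label{even}
m_{st}\in\{2,4,\infty\}\qquad\text{for all } s\in S_0,\ t\in T,
\end{equation}
and the diagram of $S_0$ is connected and has simple edges only. The two parts are described in Table~\ref{data}. These facts are read off from the known diagrams, see~\cite{V72,VK,B87} and also~\cite[Sections~2 and~3]{A}.

\begin{table}[ht]
\caption{The polytopes $P_n$}
\label{data}
\begin{tabular}{|c|c|l|c|c|}
\hline
$n$ & $|S_0|$ & diagram of $S_0$ & $|T|$ & $m_{st}$ on $T$\\
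\hline
$16$ & $18$ & $16$-cycle with two pendant nodes & $2$ & $\infty$\\
$17$ & $20$ & $16$-cycle with four pendant nodes & $2$ & $\infty$\\
$18$ & $22$ & graph $K_4$, each edge divided into four & $15$ & $\infty$\\
$19$ & $25$ & Petersen graph, each edge divided into two & $25$ & $4,\infty$\\
$21$ & $42$ & incidence graph of $\PP^2(\F_4)$ & $168$ & $3,\infty$\\
\hline
\end{tabular}
\end{table}

For $n=16,17$ we will need the whole diagram. In both cases, four nodes $b_1,b_2,b_3,b_4$ are attached, in this order, to every fourth node of a $16$-cycle. For $n=16$, the nodes $b_1,b_3$ are attached by simple edges, the nodes $b_2,b_4$ by double edges, and $T=\{b_2,b_4\}$. For $n=17$, all four edges are simple, and $T$ consists of two further nodes, one joined by double edges to $b_1,b_3$ and the other to $b_2,b_4$. In both cases the two facets in $T$ are parallel, and there are no other edges. Thus the diagram determines the Gram matrix, and a rotation of the cycle gives a symmetry of $P_n$ which swaps the two elements of $T$.

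\subsection{The polytope of Borcherds}
\label{borch}
We use the description from~\cite[Section~8]{B87} and~\cite[Section~3]{DK}, with the form of signature $(21,1)$. The plane $\PP^2(\F_4)$ has $21$ points and $21$ lines. A \emph{hyperoval} is a set of six points, no three of which are collinear. It meets every line in $0$ or $2$ points. Any four points in general position lie in a unique hyperoval. Hence there are $168$ hyperovals, the group $PGL_3(\F_4)$ permutes them transitively, and every triangle lies in three of them.

Take an orthogonal basis consisting of a vector $h$ with $(h,h)=-2$ and vectors $a_x$ with $(a_x,a_x)=2$, indexed by the points $x$. The outward normals to the facets of $P_{21}$ are
$$a_x,\qquad a_\ell=\frac12\Big(h-\sum_{x\in\ell}a_x\Big),\qquad a_O=2h-\sum_{x\in O}a_x,$$
where $\ell$ is a line and $O$ is a hyperoval. The $42$ vectors $a_x,a_\ell$ have norm $2$ and give the set $S_0$. The vectors $a_O$ have norm $4$ and give the set $T$. Since $(a_O,a_{O'})=2|O\cap O'|-8$, two facets in $T$ make the angle $\pi/3$ if $|O\cap O'|=3$, and do not meet otherwise. So the special subgroup generated by $T$ is the hyperoval group $G$.

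The vectors $a_x,a_\ell$ generate an even lattice $L$, and $W_{21}$ is its reflection group. The group of automorphisms of $L$ preserving $\HH^{21}$ is $W_{21}\rtimes\Theta$. Here the symmetry group $\Theta$ of $P_{21}$ is the automorphism group of the incidence graph, and it preserves $S_0$ and $T$.

\section{Restriction to special subgroups}
\label{restr}

The following is a version of the Subdiagram Lemma~\cite[Lemma~3.1]{FFT} in which the generators of $W$ need not all be conjugate.

\begin{lemma}
\label{subd}
Let $(W,S)$ be a Coxeter system, and let $K\subset S$.
\begin{itemize}
\item[(a)] If $I\ni1$ is a domain of $W$, then the $K$-component of $I$ containing $1$ is a domain of $W_K$.
\item[(b)] If $W_K$ has no proper finite index reflection subgroup, then every finite index reflection subgroup of $W$ contains all $W$-conjugates of the elements of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
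For $s,t\in K$, every $\{s,t\}$-component of a $K$-component of $I$ is an $\{s,t\}$-component of $I$. So (a) follows from Lemma~\ref{local}.

Let $V$ be a finite index reflection subgroup, and let $I$ be the $V$-domain containing $1$. Under the assumption of (b), every finite domain of $W_K$ has one element. By (a), no element of $K$ lies in $I$, so $K\subset V$ by~\eqref{step}. Applying this to all conjugates of $V$ gives (b).
\end{proof}

\section{Subgroups of the hyperoval group}
\label{oval}

In this section we find all finite domains of $(G,T)$. We call an element \emph{even} or \emph{odd} according to its length, and we call the cosets $g\langle s,t\rangle$ with $m_{st}=3$ \emph{hexagons}. If $x$ is an even vertex of such a hexagon, the other two even vertices are $xst$ and $xts$. So the definition from the introduction can be put as follows.

\begin{defin}
\label{adm}
A finite nonempty set $X\subset G^+$ is \emph{admissible} if
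\begin{itemize}
\item[(A1)] any two elements of $X$ are joined by a sequence in $X$ whose consecutive terms are at distance $2$ in the Cayley graph;
\item[(A2)] no hexagon contains exactly two elements of $X$.
\end{itemize}
We write $I(X)=X\cup XT$.
\end{defin}

The device of adding all neighbors of the even chambers is taken from~\cite[Lemmas~4.3 and~4.4]{FFT}.

\begin{lemma}
\label{constr}
If $X$ is admissible, then $I(X)$ is a finite domain of $G$.
\end{lemma}

\begin{proof}
The set $I(X)$ is connected by (A1), and its even elements are those of $X$. By (A2), a hexagon contains $0$, $1$ or $3$ elements of $X$. In the first case it meets $I(X)$ in isolated vertices only. In the second, the intersection consists of a path with three vertices and possibly one isolated vertex. In the third, the hexagon lies in $I(X)$. Now apply Lemma~\ref{local}.
\end{proof}

The converse depends on a global property of $G$.

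\begin{lemma}
\label{ends}
The group $G$ has one end.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on the hyperovals in which $O$ and $O'$ are adjacent if $|O\cap O'|=3$. Any three elements of $T$ generate an infinite group, so $\Gamma$ is the nerve of $(G,T)$. By~\cite[Theorem~8.7.2]{D}, an infinite Coxeter group has one end if its nerve is connected and stays connected after the removal of any simplex. So it suffices to show that $\Gamma$ is $3$-connected.

The hyperovals containing a given triangle are pairwise adjacent. Let $abc$ and $abc'$ be two triangles. The sides of $abc$ cover $12$ points, and each of the lines $ac'$, $bc'$ adds at most $4$ more. Hence some point $d$ lies on no side of either triangle. The hyperovals through $a,b,c,d$ and through $a,b,c',d$ share the triangle $abd$, so they are equal or adjacent. By the exchange property of bases, we can pass from any triangle to any other by changing one vertex at a time. Thus $\Gamma$ is connected.

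The graph $\Gamma$ is vertex-transitive of valency $2\binom63=40$. A connected vertex-transitive graph of valency $k$ has vertex connectivity at least $2(k+1)/3$, see~\cite[Theorem~3.4.2]{GR}. The lemma follows.
\end{proof}

\begin{lemma}
\label{converse}
Every finite domain $I$ of $G$ with more than one element is a left translate of $I(X)$ for some admissible $X$.
\end{lemma}

\begin{proof}
Call an edge an \emph{exit} if exactly one of its ends lies in $I$, and call the exit even or odd according to this end. We first show that all exits have the same parity.

Consider a hexagon not contained in $I$. By Lemma~\ref{local}, each component of its intersection with $I$ is a path with one or three vertices. Such a path gives two exits in the hexagon, and they have the same parity. So every hexagon contains an even number of odd exits. Since filling in the hexagons gives a simply connected complex, every closed path traverses odd exits an even number of times. Hence we can paint $G$ in two colors so that the ends of an edge have distinct colors if and only if the edge is an odd exit.

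The set $I$ is connected, so it has one color. By~\eqref{step}, the wall of an exit $e$ contains no edge of $I$, so one of its halfspaces is disjoint from $I$. This halfspace is infinite and connected, and contains no exit. Thus it has one color, which differs from the color of $I$ exactly when $e$ is odd. If there were exits of both parities, we would get two infinite color classes joined by finitely many edges. This contradicts Lemma~\ref{ends}.

After translating $I$ by a generator if necessary, we may assume that all exits are odd. Put $X=I\cap G^+$. All neighbors of the elements of $X$ lie in $I$. Every odd element of $I$ has a neighbor in $I$, since $I$ is connected and $|I|>1$. Therefore $I=X\cup XT$, and (A1) follows from the connectedness of $I$. If a hexagon contains two elements of $X$, it has five consecutive vertices in $I$, so it lies in $I$ by Lemma~\ref{local}. This proves (A2).
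\end{proof}

\section{Cycles with a pendant node}
\label{absence}

\begin{theorem}
\label{cycle}
For $N\ge16$, the Coxeter group with diagram $\CC_N$ has no proper finite index reflection subgroup.
\end{theorem}

Throughout this section $N\ge16$, and $W$ is the group with diagram $\CC_N$. The nodes of the cycle are $s_i$, $i\in\Z/N\Z$, and the remaining node $p$ is joined to $s_0$. The special subgroup $U$ generated by all $s_i$ is affine of type $\widetilde A_{N-1}$.

\subsection{A Lorentzian model}
Let $e_1,\dots,e_N$ be the standard basis of the Euclidean space $\R^N$. Put
$$E=\{x\in\R^N\mid x_1+\dots+x_N=0\},\qquad Q=E\cap\Z^N.$$
Adjoin two vectors $\delta,\eta$ orthogonal to $E$, with $(\delta,\delta)=(\eta,\eta)=0$ and $(\delta,\eta)=-1$. The resulting space has signature $(N,1)$. Define
\begin{gather*}
\alpha_i=e_i-e_{i+1}\quad(1\le i\le N-1),\qquad \alpha_0=\delta-e_1+e_N,\\
\beta_y=\eta-y+\big(\tfrac12|y|^2-1\big)\delta\quad(y\in Q).
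\end{gather*}
All these vectors have norm $2$, and
\begin{equation}
\label{products}
(\beta_y,\delta)=-1,\qquad(\beta_y,\beta_{y'})=2-\tfrac12|y-y'|^2.
\end{equation}
The vectors $\alpha_0,\dots,\alpha_{N-1},\beta_0$ form a basis whose Gram matrix is the Cartan matrix of $\CC_N$. So we may identify $s_i$ and $p$ with the reflections in $\alpha_i$ and $\beta_0$. The group $W$ preserves each half of the light cone.

The group $U$ fixes $\delta$ and permutes the lines $\eta-x+\R\delta$, $x\in E$. This gives its usual action on $E$ as the group $Q\rtimes\mathfrak S_N$. The mirrors are the hyperplanes $x_i-x_j=m$ with $m\in\Z$, and the fundamental alcove is
$$A=\{x\in E\mid x_1\ge x_2\ge\dots\ge x_N\ge x_1-1\}.$$
Note that $A\cap Q=\{0\}$. Since $\beta_y$ is the only vector of norm $2$ in $\eta-y+\R\delta$, we have $u\beta_y=\beta_{u(y)}$ for $u\in U$. Denote by $r_y$ the reflection in $\beta_y$. If $u\in U$ and $y=u(0)$, then
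\begin{equation}
\label{down}
upu^{-1}=r_y,\qquad up\,\delta=\delta+\beta_y.
\end{equation}

\subsection{Auxiliary lemmas}
The first lemma is a known special case of the results of~\cite{FT,DL}. We include a short proof.

\begin{lemma}
\label{affine}
Let $\Delta\subset E$ be a fundamental chamber of a proper finite index reflection subgroup $U'\subset U$. Then $\Delta=c+\sigma(kA)$, where $k\ge2$ is an integer, $\sigma$ is a permutation of the coordinates, and $c\in E$ has all differences $c_i-c_j$ integral.
\end{lemma}

\begin{proof}
Let $Z_{ij}$ be the set of all $m$ such that $x_i-x_j=m$ is a mirror of $U'$. Then $Z_{ji}=-Z_{ij}$. Reflecting one mirror in another shows that $Z_{ij}+Z_{jl}\subset Z_{il}$ for distinct $i,j,l$.

Join $i$ and $j$ if $Z_{ij}\ne\emptyset$. The group $U'$ preserves the sum of the coordinates over each component of this graph. Since $U'$ contains a finite index subgroup of $Q$, the graph is connected. Hence all $Z_{ij}$ are nonempty.

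Choose $b\in E$ with $b_i-b_{i+1}\in Z_{i,i+1}$ for all $i<N$. The sets $Z_{ij}-(b_i-b_j)$ contain $0$ and satisfy the same relations as the $Z_{ij}$. So they all coincide and form a subgroup $k\Z$, $k\ge0$. We have $k\ne0$ since $U'$ is infinite, and $k\ne1$ since $U'\ne U$. Thus the mirrors of $U'$ are the images of the mirrors of $U$ under $x\mapsto b+kx$. The chambers of $U'$ are therefore the simplices $b+kq+\sigma(kA)$ with $q\in Q$.
\end{proof}

\begin{lemma}
\label{path}
A simplex $\Delta$ as in Lemma~\ref{affine} contains points $y_0,\dots,y_6\in Q$ such that $|y_i-y_j|^2=2|i-j|$ for all $i,j$.
\end{lemma}

\begin{proof}
There is an integer $d$, $0\le d<N$, such that all coordinates of $c$ lie in $d/N+\Z$. Using exponents for repeated entries, consider the vectors
\begin{align*}
z_{-j}&=(2^j,\,1^{d-2j},\,0^{N-d+j}),&&0\le j\le d/2,\\
z_{j}&=(1^{d+j},\,0^{N-d-2j},\,(-1)^j),&&0\le j\le(N-d)/2.
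\end{align*}
The two formulas agree for $j=0$. The differences of consecutive vectors have the form $e_a-e_b$ and have pairwise disjoint supports, so $|z_i-z_j|^2=2|i-j|$. The number of these vectors is $\lfloor d/2\rfloor+\lfloor(N-d)/2\rfloor+1\ge N/2>7$.

The entries of each $z_j$ are non-increasing, differ by at most $2$, and have sum $d$. Hence $\bar z_j=z_j-\frac dN(1,\dots,1)$ lies in $2A\subset kA$. The points $c+\sigma(\bar z_j)$ lie in $\Delta$ and have integer coordinates. We take seven consecutive ones.
\end{proof}

The next lemma plays the part that the element of maximal length plays in~\cite[Section~5]{FFT}.

\begin{lemma}
\label{extremal}
Every finite index reflection subgroup of $W$ is conjugate to a subgroup $V$ whose domain $I\ni1$ has the following property: if $w,w'\in I$ and the vector
$$\zeta=(w\delta-\delta)+(w'\delta-\delta)$$
satisfies $(\zeta,\delta)<0$, then $(\zeta,\zeta)>0$.
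\end{lemma}

\begin{proof}
Let $I_0$ be a domain of the given subgroup $V_0$. Fix a vector $v_0$ with $(v_0,v_0)<0$ and $(v_0,\delta)<0$. As $I_0$ is finite, we can choose $f\in I_0$ for which the \emph{height} $-(v_0,f\delta)$ is maximal. Put $V=f^{-1}V_0f$, $I=f^{-1}I_0$ and $v=f^{-1}v_0$. The choice of $f$ means that $(v,w\delta-\delta)\ge0$ for all $w\in I$. Hence $(v,\zeta)\ge0$.

Suppose that $(\zeta,\delta)<0$ and $(\zeta,\zeta)\le0$. Then $\zeta$ is a nonzero vector in the closed half of the solid light cone that contains $\delta$. The vector $v$ lies in the interior of the same half. So $(v,\zeta)<0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{cycle}}
Let $V$ and $I$ be as in Lemma~\ref{extremal}. We show that $V$ contains the generators on the cycle (Claim~\ref{claim1}), and then the pendant generator (Claim~\ref{claim2}).

\begin{claim}
\label{claim1}
$s_i\in V$ for all $i$.
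\end{claim}

\begin{proof}
Suppose not. Let $J\subset U$ be the $\{s_0,\dots,s_{N-1}\}$-component of $I$ containing $1$. It is a finite domain of $U$ by Lemma~\ref{subd}(a), and $|J|>1$ by~\eqref{step}. So Lemma~\ref{path} applies to $\Delta=\bigcup_{u\in J}uA$, and gives points $y_0,\dots,y_6$.

We first check that $r_{y_i}$ and $r_{y_{i+1}}$ cannot both lie in $V$. The difference $y_i-y_{i+1}$ has the form $e_a-e_b$, so the hyperplane bisecting these two points is the mirror of a reflection $r\in U$. This reflection swaps $\beta_{y_i}$ and $\beta_{y_{i+1}}$, so it is the reflection in their difference. By~\eqref{products} we have $(\beta_{y_i},\beta_{y_{i+1}})=1$, whence $r=r_{y_i}r_{y_{i+1}}r_{y_i}$. The simplex $\Delta$ has alcoves on both sides of the mirror of $r$. Since $J$ is connected, the wall of $r$ contains an edge of $J$. Thus $r\notin V$ by~\eqref{step}, as required.

So there are $y\in\{y_0,y_1\}$ and $y'\in\{y_5,y_6\}$ with $r_y,r_{y'}\notin V$. They satisfy $|y-y'|^2\ge8$. Choose $u,u'\in J$ with $y\in uA$ and $y'\in u'A$. As $A\cap Q=\{0\}$, we have $y=u(0)$ and $y'=u'(0)$. By~\eqref{down} and~\eqref{step}, the elements $w=up$ and $w'=u'p$ lie in $I$, and the vector $\zeta$ of Lemma~\ref{extremal} is $\beta_y+\beta_{y'}$. Now~\eqref{products} gives
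$$(\zeta,\delta)=-2,\qquad(\zeta,\zeta)=8-|y-y'|^2\le0,$$
which contradicts Lemma~\ref{extremal}.
\end{proof}

\begin{claim}
\label{claim2}
$p\in V$.
\end{claim}

\begin{proof}
Suppose not. The set $K=\{p,s_{-1},s_0,s_1,\dots,s_7\}$ is of type $D_{10}$. So there are orthonormal vectors $\varepsilon_1,\dots,\varepsilon_{10}$ with
$$\beta_0=\varepsilon_1+\varepsilon_2,\qquad\alpha_i=\varepsilon_{i+3}-\varepsilon_{i+2}\quad(-1\le i\le7).$$
The elements $s_{-1},\dots,s_7$ generate the group $H$ of all permutations of the $\varepsilon_i$, and $H\subset V$ by Claim~\ref{claim1}. The other reflections of $W_K$ are those in the vectors $\varepsilon_i+\varepsilon_j$. They are $H$-conjugate to $p$, so none of them lies in $V$.

Put
$$\gamma=\varepsilon_1+\dots+\varepsilon_{10}=5\beta_0+4\alpha_{-1}+\sum_{i=0}^{7}(8-i)\alpha_i.$$
Since $(\delta,\alpha_i)=0$ and $(\delta,\beta_0)=-1$, we have $(\delta,\varepsilon_i)=-\frac12$ for all $i$. So the element $z\in W_K$ that changes the signs of all ten vectors $\varepsilon_i$ takes $\delta$ to $\delta+\gamma$. Let $w$ be the shortest element of the coset $Hz$. The group $H$ fixes $\delta$ and $\gamma$, so $w\delta=\delta+\gamma$.

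A shortest path from $1$ to $w$ crosses only walls of reflections $r\in W_K$ for which $rw$ is shorter than $w$. By the choice of $w$, these reflections are not in $H$, and hence not in $V$. Therefore $w\in I$.

The same argument with the cycle reversed gives $w'\in I$ with $w'\delta=\delta+\gamma'$, where $\gamma'$ is obtained from $\gamma$ by replacing each $\alpha_i$ with $\alpha_{-i}$. The vector $\zeta$ of Lemma~\ref{extremal} is
$$\zeta=\gamma+\gamma'=10\beta_0+16\alpha_0+11(\alpha_1+\alpha_{-1})+\sum_{i=2}^{7}(8-i)(\alpha_i+\alpha_{-i}).$$
As $N\ge16$, the nodes $s_{-7},\dots,s_7$ span a path. We find $(\zeta,\beta_0)=4$, $(\zeta,\alpha_{\pm2})=-4$, and $(\zeta,\alpha_i)=0$ for all other $i$ with $|i|\le7$. Hence
$$(\zeta,\delta)=-10,\qquad(\zeta,\zeta)=10\cdot4-2\cdot6\cdot4=-8,$$
which contradicts Lemma~\ref{extremal}.
\end{proof}

By Claims~\ref{claim1} and~\ref{claim2} we have $V=W$, which proves Theorem~\ref{cycle}. \qed

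\section{The classification}
\label{class}

We return to the groups $W_n$ and the partitions $S=S_0\sqcup T$ of Table~\ref{data}. We write $W_T$ for the special subgroup of $W_n$ generated by $T$.

\begin{lemma}
\label{contains}
For $n\in\{16,17,18,19,21\}$, the diagram of $S_0$ contains $\CC_{16}$ as a full subdiagram.
\end{lemma}

\begin{proof}
This is clear for $n=16,17$. For $n=18$, take a subdivided $4$-cycle of $K_4$ and any other node adjacent to it. For $n=19$, take a subdivided $8$-cycle of the Petersen graph and the midpoint of an edge with exactly one end on this cycle.

For $n=21$, write $\F_4=\{0,1,\omega,\omega^2\}$ and use affine coordinates $(x,y)$. Take the four points $(a,a)$, $a\in\F_4$, the four points
$$(0,1),\quad(1,\omega),\quad(\omega,\omega^2),\quad(\omega^2,0),$$
and the eight lines $x=a$, $y=a$. In the incidence graph they span a single cycle of length $16$. The line $y=\omega^2x$ contains exactly one of the eight points, namely $(0,0)$, so it is a pendant node.
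\end{proof}

\begin{theorem}
\label{reduction}
Let $n\in\{16,17,18,19,21\}$. Every finite index reflection subgroup of $W_n$ contains all conjugates of the elements of $S_0$. A finite set $I\ni1$ is a domain of $W_n$ if and only if it is a domain of $W_T$.
\end{theorem}

\begin{proof}
The diagram of $S_0$ is connected and has simple edges only, so all elements of $S_0$ are conjugate. The first statement follows from Lemma~\ref{contains}, Theorem~\ref{cycle} and Lemma~\ref{subd}(b).

Let $I\ni1$ be a finite domain of $W_n$. By the first statement and~\eqref{step}, it has no edges with types in $S_0$. So $I$ is a single $T$-component, and is a domain of $W_T$ by Lemma~\ref{subd}(a).

Conversely, let $I$ be a domain of $W_T$. We check the condition of Lemma~\ref{local} in $W_n$. It holds for $s,t\in T$ by assumption. For $s,t\in S_0$, the $\{s,t\}$-components are single vertices. For $s\in S_0$ and $t\in T$, they have at most two vertices, which is allowed by~\eqref{even}.
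\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}
The non-compact arithmetic Coxeter polytopes of dimension at least $20$ are, up to isometry, precisely $P_{21}$ and the polytopes $P(X)$ with $X$ admissible. Two polytopes $P(X)$ and $P(X')$ are isometric if and only if $X$ and $X'$ lie in one orbit of $G^+\rtimes\Theta$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ess}, the polytopes in question are, up to isometry, the fundamental chambers of the finite index reflection subgroups of $W_{21}$.

By Theorem~\ref{reduction}, the finite domains of $W_{21}$ are the left translates of the finite domains of $G$. By Lemmas~\ref{constr} and~\ref{converse}, these are the left translates of $\{1\}$ and of the sets $I(X)$. This proves the first statement.

If $X'=g\,\theta(X)$ with $g\in G^+$ and $\theta\in\Theta$, then the isometry $g\theta$ takes $P(X)$ to $P(X')$. Conversely, let $\varphi$ be an isometry of $\HH^{21}$ taking $P(X)$ to $P(X')$. We show that $\varphi$ preserves the lattice $L$ of Section~\ref{borch}.

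The facets of $P(X)$ are of two kinds. Those of the first kind have outward normals $wa_x$ and $wa_\ell$ of norm $2$, and all such vectors with $w\in I(X)$ occur. Those of the second kind have outward normals of the form $wa_O$ with $w\in I(X)$. Every facet of the first kind belongs to a subdiagram of type $A_3$ in the diagram of $P(X)$, because every node of $S_0$ belongs to such a subdiagram of $S_0$.

No facet of the second kind has this property. Indeed, the three reflections of an $A_3$ subdiagram are conjugate, while by~\eqref{even} no element of $T$ is conjugate to an element of $S_0$. So all three facets would be of the second kind, and their reflections would generate a subgroup of order $24$ in $G$. But a finite subgroup of $G$ is conjugate into a finite special subgroup, and so has order at most $6$.

The same applies to $P(X')$. Hence $\varphi$ maps the normals of the first kind of $P(X)$ onto those of $P(X')$. Each of these two sets generates $L$, so $\varphi(L)=L$.

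Thus $\varphi=g\theta$ with $g\in W_{21}$ and $\theta\in\Theta$, and $I(X')=g\,I(\theta(X))$. Both $I(X')$ and $I(\theta(X))$ lie in $G$, so $g\in G$. All their exits in the Cayley graph of $G$ are odd, so $g\in G^+$. Taking even elements, we obtain $X'=g\,\theta(X)$.
\end{proof}

\begin{cor}
\label{gap}
A non-compact arithmetic Coxeter polytope of dimension at least $20$ which is not isometric to $P_{21}$ has volume at least $169\operatorname{vol}(P_{21})$. Up to isometry, exactly one polytope attains this value.
\end{cor}

\begin{proof}
For $x\in X$, the set $I(X)$ contains $x$ and its $168$ neighbors. It contains nothing else exactly when $X=\{x\}$, and the one-element sets form a single orbit of $G^+$.
\end{proof}

It remains to spell out Theorem~\ref{reduction} in the lower dimensions.

\begin{cor}
\label{trees}
Let $I\ni1$ be a finite subset of $W_n$.
\begin{itemize}
\item[1.] For $n=16,17,18$, the set $I$ is a domain if and only if it is a subtree of the Cayley graph of $W_T$. This graph is a regular tree of valency $2$, $2$, $15$ respectively.
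\item[2.] For $n=19$, the set $I$ is a domain if and only if it is a connected subset of $W_T$, and its $\{s,t\}$-components have $1$, $2$, $4$ or $8$ elements for all $s,t\in T$ with $m_{st}=4$.
\end{itemize}
\end{cor}

\begin{proof}
Combine Theorem~\ref{reduction} with Lemma~\ref{local} and Table~\ref{data}.
\end{proof}

\begin{cor}
\label{chain}
Let $n=16$ or $17$, and let $k\ge1$. Up to isometry, exactly one polytope is a fundamental chamber of an index $k$ reflection subgroup of the group of $P_n$.
\end{cor}

\begin{proof}
By Corollary~\ref{trees}, the domains with $k$ elements are the left translates of the paths with $k$ vertices in $W_T$ that start at $1$. For $k>1$ there are two such paths. They are interchanged by the symmetry of $P_n$ which swaps the two elements of $T$.
\end{proof}

\end{document}
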